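# The exact minimax error of sparse superresolution on a grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demanet and Nguyen showed that the minimax error for recovering a $k$-sparse vector from band-limited Fourier data with noise $\sigma$ is of order $\mathrm{SRF}^{2k-1}\sigma$, up to unspecified constants depending on $k$. We determine this error exactly, for every $k$ and every $\mathrm{SRF}>1$, in terms of the least eigenvalue of a $2k\times2k$ prolate matrix. We also give an elementary formula that determines it within a factor of 10, uniformly in all parameters. The main step proves their conjecture that consecutive grid points give the worst-conditioned Fourier system at every bandwidth. The same holds for the discrete Fourier transform.

## 1. Introduction

Fix $0<y<1$ and put $\mathrm{SRF}=1/y$. For a finitely supported $x:\mathbb Z\to\mathbb C$, let
$$(\Phi x)(\theta)=\frac1{\sqrt{2\pi y}}\sum_j x_je^{ij\theta}\ \in L^2(-\pi y,\pi y).$$
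Write $\Phi_T$ for the restriction to vectors supported on $T$, and let $[N]=\{0,\dots,N-1\}$. The lower restricted isometry constant and the minimax error are
$$\varepsilon_N=\inf_{|T|=N}\sigma_{\min}(\Phi_T),\qquad 
E(k,\sigma)=\inf_{\tilde x}\ \sup_{\|x\|_0\le k,\ \|e\|\le\sigma}\|\tilde x(\Phi x+e)-x\|_2 .$$
Here $\tilde x$ ranges over all maps from $L^2(-\pi y,\pi y)$ to $\ell^2(\mathbb Z)$.

### Previous results

Following Donoho [7], Demanet and Nguyen [6] proved
$$\frac{\sigma}{2\varepsilon_{2k}}\le E(k,\sigma)\le\frac{2\sigma}{\varepsilon_{2k}},\qquad 
C\Big(\tfrac14\sin\tfrac{\pi y}2\Big)^n\le\varepsilon_{n+1}\le4\Big(\sin\tfrac{\pi y}2\Big)^n\quad(y<y^*).\tag{1}$$
They deduced their main result,
$$C_{1,k}\,\mathrm{SRF}^{2k-1}\sigma\le E(k,\sigma)\le C_{2,k}\,\mathrm{SRF}^{2k-1}\sigma .\tag{2}$$
The unquantified threshold $y^*$ comes from showing, for fixed $n$ and $y\to0$, that consecutive integers minimize $\sigma_{\min}(\Phi_T)$. They conjectured that this extremal property and (1) hold without the restriction $y<y^*$. They also conjectured that the constants in (2) do not depend on $k$.

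Later work falls into three groups.

* **Explicit constants.** Li and Liao [13] proved an analogue of (2) for the discrete Fourier transform (DFT), with explicit but non-matching constants. Clustered nodes, possibly off the grid, are treated in [3, 4, 12, 13]. In our normalization, and up to factors polynomial in $n$, the lower bounds for one cluster of $n+1$ nodes are $(\pi y/(2e))^n$ in [13], $(y/(2e))^n$ in [12], and $(y/(16e))^n$ in [4].
* **DFT submatrices.** Barnett [2] gave lower bounds for the condition number of contiguous submatrices. Shah and Urschel [15] found the sharp rate in the square case. They also showed that, among square submatrices with one contiguous index set, the fully contiguous ones are worst up to a polynomial factor. They note that their estimates are loose for rectangular submatrices.
* **Continuous concentration.** Abreu and Speckbacher [1] proved the Donoho–Stark conjecture [8] that intervals maximize the concentration of band-limited functions, together with its analogue on the circle. Their proof moves the endpoints of a measurable set infinitesimally. Such variations are unavailable for subsets of $\mathbb Z$.

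For the particular set $T=[N]$, the asymptotics as $N\to\infty$ with $y$ fixed go back to Slepian [16]. To my knowledge, neither the extremal property for general $(N,y)$ nor the exponential rate of $\varepsilon_N$ at fixed $y$ was known.

### New results

An *interval* in $\mathbb Z$ is a set of consecutive integers.

**Theorem 1 (intervals are extremal).** For every $0<y<1$ and every $T\subset\mathbb Z$ with $|T|=N\ge1$,
$$\sigma_{\min}(\Phi_T)\ge\sigma_{\min}(\Phi_{[N]}),\qquad \sigma_{\max}(\Phi_T)\le\sigma_{\max}(\Phi_{[N]}).$$
In each inequality, equality holds if and only if $T$ is an interval.

The first inequality is the extremal conjecture of [6]. The second is the analogue on $\mathbb Z$ of the Donoho–Stark conjecture.

Let $\Lambda_N(y)$ be the least eigenvalue of the prolate matrix $\big(\frac{\sin\pi y(p-q)}{\pi(p-q)}\big)_{p,q\in[N]}$, whose diagonal entries are $y$.

**Theorem 2 (exact minimax error).** For all $k\ge1$, $\sigma>0$ and $0<y<1$,
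$$E(k,\sigma)=\frac{\sigma}{\varepsilon_{2k}}=\sigma\sqrt{\frac{y}{\Lambda_{2k}(y)}} .$$

**Theorem 3 (uniform explicit bounds).** Let $t=\tan(\pi y/4)$. For all $n\ge0$ and $0<y<1$,
$$\frac12\ \le\ \frac{\varepsilon_{n+1}}{t^{\,n}\,\big(1+n(1-t^4)\big)^{1/4}}\ \le\ 5 .$$
Consequently, for all $k\ge1$ and $\mathrm{SRF}>1$,
$$E(k,\sigma)=C_{k,y}\ \frac{\cot^{2k-1}\!\big(\frac{\pi}{4\,\mathrm{SRF}}\big)}{\big(1+(2k-1)(1-t^4)\big)^{1/4}}\ \sigma,\qquad \frac15\le C_{k,y}\le2 .$$

Since $t\ge\frac12\sin\frac{\pi y}2$, we get $\varepsilon_{n+1}\ge\frac12\big(\frac12\sin\frac{\pi y}2\big)^n$ for all $y$. This is stronger than the conjectured extension of (1).

In the range $\mathrm{SRF}>2$ considered in [6], Theorem 3 says that, with absolute constants,
$$E(k,\sigma)\asymp k^{-1/4}\cot^{2k-1}\!\Big(\frac{\pi}{4\,\mathrm{SRF}}\Big)\,\sigma .$$
Because $\cot(\pi y/4)>1/y$, the constant $C_{2,k}$ in (2) must grow exponentially, as Slepian's asymptotics also imply. Theorem 3 is thus the corrected form of the conjecture on $k$-independent constants.

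**Theorem 4 (DFT).** Let $1\le N\le M\le L$, and let $F=M^{-1/2}(e^{2\pi i\ell p/L})_{\ell\in[M],\,p\in\mathbb Z/L}$. For every set $T$ of $N$ columns,
$$\sigma_{\min}(F_T)\ge\sigma_{\min}(F_{[N]}),\qquad\sigma_{\max}(F_T)\le\sigma_{\max}(F_{[N]}).$$
If $2k\le M$, the minimax error with $F$ in place of $\Phi$ equals $\sigma/\sigma_{\min}(F_{[2k]})$.

In particular, contiguous columns maximize the condition number exactly, for square and tall submatrices alike.

All these results concern the grid model, and the grid matters. For two nodes at distance $d$, one has $\sigma_{\min}^2=1-|\sin\pi yd|/(\pi yd)$. This is not monotone in $d$, and for $y$ near 1 it is smaller at $d=3/2$ than at $d=1$.

Theorem 1 is therefore not proved by monotonicity. Instead we use the fact that an extremal set and its shift by one are both extremal. An algebraic identity then forces certain one-point exchanges to be extremal as well.

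## 2. An exchange principle for Loewner-type matrices

For a real symmetric matrix $K$, write $K[v]=v^{\mathsf T}Kv$, and let $K_S$ be the principal submatrix on $S$. The standard basis vectors are $e_p$.

Attach distinct real *nodes* $x_p$ to the indices, and let $X=\operatorname{diag}(x_p)$. We say that $K$ is *of Loewner type with generators $(f,g)$* if $f,g$ are real vectors with
$$(x_p-x_q)K_{pq}=f_pg_q-g_pf_q,\qquad\text{that is,}\qquad XK-KX=fg^{\mathsf T}-gf^{\mathsf T}.\tag{3}$$
The diagonal of $K$ is unconstrained. The generators may be replaced by $(g,-f)$.

Two disjoint index sets $A,B$ of the same size $m\ge1$ *interlace* if their nodes alternate along the line. The first lemma is classical and goes back to Löwner [14].

**Lemma 5.** If $A$ and $B$ interlace, there are numbers $u_p>0$ such that the matrix
$$U_{ab}=\frac{u_au_b}{x_a-x_b}\qquad(a\in A,\ b\in B)$$
is orthogonal.

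*Proof.* Write
$$\chi(z)=\frac{\prod_{a\in A}(z-x_a)}{\prod_{b\in B}(z-x_b)}=1+\sum_{b\in B}\frac{\rho_b}{z-x_b}.$$
By interlacing, the residues $\rho_b$ are nonzero and have the same sign. Put $u_b=|\rho_b|^{1/2}$. For $a\ne a'$, the equation $\chi(x_a)-\chi(x_{a'})=0$ gives
$$\sum_b\frac{u_b^2}{(x_a-x_b)(x_{a'}-x_b)}=0 .$$
So the rows are orthogonal. Choose $u_a$ to normalize them. ∎

Set $D_{ab}=U_{ab}^2$. Then $D_{ab}>0$ and $\sum_bD_{ab}=1$.

**Lemma 6.** Let $A,B$ interlace, and let $W$ be of Loewner type on $A\cup B$ with generators $(f,g)$. Assume that $W_B$ is positive semidefinite and that $g_b\neq0$ for all $b\in B$. Put $w_{ab}=e_a-(g_a/g_b)e_b$. Then, for all $\alpha\in\mathbb R^A$,
$$W\Big[\sum_{a,b}D_{ab}\,\alpha_a\,w_{ab}\Big]\le\sum_{a,b}D_{ab}\,\alpha_a^2\,W[w_{ab}].\tag{4}$$

*Proof.* First suppose $g\equiv1$. Let $\Omega=U^{\mathsf T}\operatorname{diag}(\alpha)U$, a matrix indexed by $B$. We claim that, with no positivity assumption,
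$$\sum_{a,b}D_{ab}\alpha_a^2\,W[e_a-e_b]=W\Big[\sum_{a,b}D_{ab}\alpha_a(e_a-e_b)\Big]+\frac12\sum_{b,b'\in B}\Omega_{bb'}^2\,W[e_b-e_{b'}].\tag{5}$$
This implies (4), since the last sum is nonnegative when $W_B$ is positive semidefinite.

Both sides of (5) are linear in $W$. By (3), $W$ depends linearly on the parameters $(f,\operatorname{diag}W)\in\mathbb R^{4m}$. For real $z$ that is not a node, put $r_p=1/(x_p-z)$. Then $rr^{\mathsf T}$ is the matrix with parameters $(-r,(r_p^2)_p)$. These parameter vectors span $\mathbb R^{4m}$, because the $4m$ functions $(x_p-z)^{-1}$ and $(x_p-z)^{-2}$ of $z$ are linearly independent. It therefore suffices to prove (5) for $W=rr^{\mathsf T}$.

Let $R_A=\operatorname{diag}(r_a)$ and $R_B=\operatorname{diag}(r_b)$. The matrix $R_AU-UR_B$ has entries
$$U_{ab}(r_a-r_b)=-u_ar_a\,u_br_b,$$
so it has rank one. Hence
$$Y=U^{\mathsf T}\operatorname{diag}(\alpha)(R_AU-UR_B)=U^{\mathsf T}\operatorname{diag}(\alpha)R_AU-\Omega R_B$$
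has rank at most one. Thus $\operatorname{tr}(Y^2)=(\operatorname{tr}Y)^2$, and in the Frobenius norm
$$\|Y\|_F^2=(\operatorname{tr}Y)^2+\tfrac12\|Y-Y^{\mathsf T}\|_F^2 .$$
From the two expressions for $Y$,
$$\|Y\|_F^2=\sum_{a,b}D_{ab}\alpha_a^2(r_a-r_b)^2,\qquad \operatorname{tr}Y=\sum_{a,b}D_{ab}\alpha_a(r_a-r_b),$$
and $(Y-Y^{\mathsf T})_{bb'}=\Omega_{bb'}(r_b-r_{b'})$. This proves (5).

Next suppose that $g$ has no zero entry. The matrix $\big(W_{pq}/(g_pg_q)\big)$ has generators $(f/g,1)$. Applying the first case to it, with $\alpha_ag_a$ in place of $\alpha_a$, gives (4).

Finally, if some $g_a$ vanish, replace them by a small nonzero number and redefine the off-diagonal entries of $W$ by (3). This leaves $W_B$ unchanged, and (4) follows in the limit. ∎

**Proposition 7 (exchange principle).** Let $K$ be of Loewner type on $T\cup T'$, where $|T|=|T'|\ge2$. Suppose that $A=T'\setminus T$ and $B=T\setminus T'$ interlace, and put $T_{ab}=(T\setminus\{b\})\cup\{a\}$. Assume:

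1. $K_T$ is positive semidefinite, and its kernel is spanned by a unit vector $c$ with no zero entry;
2. $K_{T'}$ has a null vector $v$ with no zero entry;
3. $K_{T_{ab}}$ is positive semidefinite for all $a\in A$, $b\in B$.

Then every $K_{T_{ab}}$ is singular.

*Proof.* By assumption 1, $K_{T\setminus\{b\}}$ is positive definite. By assumption 3,
$$s_{ab}:=\det K_{T_{ab}}\big/\det K_{T\setminus\{b\}}\ge0 .$$
It suffices to prove
$$\sum_{a,b}D_{ab}\,v_a^2\,s_{ab}\le0.\tag{6}$$

*Step 1: choice of generators.* Restrict (3) to $T$ and apply it to $c$:
$$-K_TX_Tc=\langle g_T,c\rangle f_T-\langle f_T,c\rangle g_T .$$
The left side is nonzero, because $X_Tc$ is not a multiple of $c$. Replacing $(f,g)$ by $(g,-f)$ if necessary, we may assume that $\gamma:=\langle g_T,c\rangle\ne0$.

*Step 2: pivoting.* For $\eta>0$, the matrix $K^\eta=K+\eta I$ has the same generators as $K$. Let $Q=(K^\eta_T)^{-1}$, and let $C$ be the $T\times A$ block of $K$. On $\mathbb R^T\oplus\mathbb R^A$ define
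$$W=\begin{pmatrix}Q&QC\\C^{\mathsf T}Q&C^{\mathsf T}QC-K^\eta_A\end{pmatrix},\quad 
S=\begin{pmatrix}K^\eta_T&0\\C^{\mathsf T}&-I\end{pmatrix},\quad 
V=SW=\begin{pmatrix}I&C\\0&K^\eta_A\end{pmatrix}.$$
As usual for matrices with displacement structure (cf. [10]), this pivoting preserves (3). Indeed, block multiplication gives
$$S(XW-WX)S^{\mathsf T}=SXV^{\mathsf T}-VXS^{\mathsf T}=K^\eta X-XK^\eta .$$
So $W$ is of Loewner type with generators $(-S^{-1}f,\tilde g)$, where
$$\tilde g=S^{-1}g=(Qg_T,\ C^{\mathsf T}Qg_T-g_A).$$
Also $W_B=Q_B$ is positive definite.

As $\eta\to0$ we have $Q=\eta^{-1}cc^{\mathsf T}+O(1)$. With $h=C^{\mathsf T}c$, this gives
$$W_{bb}=\frac{c_b^2}\eta+O(1),\quad W_{ab}=\frac{h_ac_b}\eta+O(1),\quad \tilde g_b=\frac{\gamma c_b}\eta+O(1),\quad\tilde g_a=\frac{\gamma h_a}\eta+O(1).\tag{7}$$
In particular $\tilde g_b\ne0$ for small $\eta$. So Lemma 6 applies to $W_{A\cup B}$, with $w_{ab}=e_a-(\tilde g_a/\tilde g_b)e_b$. We take $\alpha=v_A$ and estimate both sides of (4).

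*Step 3: the left side.* Completing the square shows that, for $\beta\in\mathbb R^T$ and $\alpha\in\mathbb R^A$,
$$W[(\beta,\alpha)]=Q[\beta+C\alpha]-K_A^\eta[\alpha]=\max_{z\in\mathbb R^T}\big\{-2\langle z,\beta\rangle-K^\eta[(z,\alpha)]\big\}.\tag{8}$$
Since $\sum_bD_{ab}=1$, the vector $\sum_{a,b} D_{ab}v_aw_{ab}$ has the form $(\beta,v_A)$ with $\beta$ supported on $B$. Extend $v$ by zero on $B$ and take $z=v_T$ in (8). Then $\langle z,\beta\rangle=0$, so
$$W\Big[\sum_{a,b}D_{ab}v_aw_{ab}\Big]\ge-K^\eta[v]=-\eta\|v\|^2.\tag{9}$$

*Step 4: the right side.* By the Schur complement formula,
$$s^\eta_{ab}:=\min_{z\in\mathbb R^T,\ z_b=0}K^\eta[(z,e_a)]=\det K^\eta_{T_{ab}}\big/\det K^\eta_{T\setminus\{b\}},$$
which tends to $s_{ab}$ as $\eta\to0$. By (8), $W[e_a-\tau e_b]\ge-s^\eta_{ab}$ for every real $\tau$. Equality holds when $\tau$ is the Lagrange multiplier of the constraint $z_b=0$. Thus the quadratic $W_{aa}-2\tau W_{ab}+\tau^2W_{bb}$ has minimum $-s_{ab}^\eta$, and
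$$W[w_{ab}]=-s^\eta_{ab}+W_{bb}\Big(\frac{\tilde g_a}{\tilde g_b}-\frac{W_{ab}}{W_{bb}}\Big)^2 .$$
By (7), both ratios equal $h_a/c_b+O(\eta)$, so the last term is $O(\eta)$. Hence $W[w_{ab}]\to-s_{ab}$.

Combining (4) with (9) and letting $\eta\to0$ proves (6). ∎

## 3. Proofs of Theorems 1, 2 and 4

### Proof of Theorem 1

The Gram matrix of $\Phi$ is
$$G_{pq}=\frac{\sin\pi y(p-q)}{\pi y(p-q)},\qquad G_{pp}=1 .$$
It is translation invariant. It satisfies (3) with $x_p=p$, $f_p=\sin(\pi yp)/(\pi y)$ and $g_p=\cos(\pi yp)$.

Let $\mu_N=\inf_{|T|=N}\lambda_{\min}(G_T)$, which is nonincreasing in $N$. We prove by induction that the infimum is attained exactly at intervals. This is trivial for $N=1$, so let $N\ge2$.

*Step 1: $\mu_N<\mu_{N-1}$.* By induction, $G_{[N-1]}$ has a real eigenvector $c$ with eigenvalue $\mu_{N-1}$. Extend $c$ by zero. The numbers $y(Gc)_j$, $j\in\mathbb Z$, are the Fourier coefficients on $[-\pi,\pi]$ of
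$$\mathbf 1_{[-\pi y,\pi y]}(\theta)\sum_pc_pe^{ip\theta}.$$
This function is nonzero and vanishes on an arc, so it is not a trigonometric polynomial. Hence $(Gc)_j\neq0$ for some $j\notin[N-1]$.

The matrix $K'=(G-\mu_{N-1}I)_{[N-1]\cup\{j\}}$ then satisfies $K'[c]=0$ and $K'c\ne0$. It is therefore not positive semidefinite, and $\mu_N<\mu_{N-1}$.

*Step 2: minimizers exist and have bounded diameter.* Suppose two successive elements of $T$ differ by at least $d$, and split $T$ at that gap. The two diagonal blocks of $G_T$ have least eigenvalue at least $\mu_{N-1}$. The other entries are at most $1/(\pi yd)$ in modulus. Thus
$$\lambda_{\min}(G_T)\ge\mu_{N-1}-\frac N{\pi yd}.$$
By Step 1, only finitely many sets, up to translation, satisfy $\lambda_{\min}(G_T)\le\frac12(\mu_N+\mu_{N-1})$. So we may choose a minimizer $T$ of largest diameter.

*Step 3: exchange.* Let $K=G-\mu_NI$. All its principal submatrices of size $N$ are positive semidefinite. By Step 1, those of size $N-1$ are positive definite. So a nonzero null vector of $K_T$ has no zero entry, and consequently the kernel of $K_T$ is one-dimensional. The same holds for $T'=\{p-1:p\in T\}$.

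Decompose $T$ into maximal runs $\{a_i+1,\dots,b_i\}$, $1\le i\le m$, listed from left to right. Then
$$T'\setminus T=\{a_1,\dots,a_m\},\qquad T\setminus T'=\{b_1,\dots,b_m\},\qquad a_1<b_1<\dots<a_m<b_m .$$
By Proposition 7, $(T\setminus\{b_1\})\cup\{a_1\}$ is also a minimizer. If $m\ge2$, its diameter exceeds that of $T$, a contradiction. So $T$ is an interval. By the choice of $T$, every minimizer has diameter $N-1$ and is an interval. This completes the induction.

For $\sigma_{\max}$, display the dependence on $y$ and note that
$$\delta_{pq}-y\,G^{(y)}_{pq}=(-1)^{p-q}(1-y)\,G^{(1-y)}_{pq}.$$
Hence $y\,\lambda_{\max}(G_T^{(y)})=1-(1-y)\,\lambda_{\min}(G_T^{(1-y)})$, and the first part applies. ∎

### Proof of Theorem 2

By Theorem 1, $\varepsilon:=\varepsilon_{2k}=\sqrt{\Lambda_{2k}(y)/y}$. This is positive because distinct exponentials are linearly independent.

*Upper bound.* We use Kirszbraun's theorem [11]: a Lipschitz map from a subset of a Hilbert space into a Hilbert space extends to the whole space with the same Lipschitz constant. Its use for constructing stable decoders appears in [5].

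For $k$-sparse $x,x'$ we have $\|x-x'\|\le\varepsilon^{-1}\|\Phi x-\Phi x'\|$. So the map $\Phi x\mapsto x$, defined for $k$-sparse $x$, has an $\varepsilon^{-1}$-Lipschitz extension $\tilde x$. It satisfies $\|\tilde x(\Phi x+e)-x\|\le\|e\|/\varepsilon$.

*Lower bound.* Take a real unit vector $c$ supported on $[2k]$ with $\|\Phi c\|=\varepsilon$. Write $(2\sigma/\varepsilon)c=x-x'$ with $x,x'$ both $k$-sparse. The datum $\Phi(x+x')/2$ lies at distance exactly $\sigma$ from both $\Phi x$ and $\Phi x'$. Any estimate based on it lies at distance at least $\|x-x'\|/2=\sigma/\varepsilon$ from $x$ or from $x'$. ∎

By Step 3 above, $c$ has no zero entry on $[2k]$. So the value of $E$ is the same under the convention $\|x\|_0=k$, $\|e\|=\sigma$ of [6]. It is also the same for real amplitudes. No computational efficiency is claimed for the estimator.

### Proof of Theorem 4

Represent $\mathbb Z/L$ by $[L]$, and put $\theta_p=\pi(p+\frac12)/L-\frac\pi2\in(-\frac\pi2,\frac\pi2)$. Conjugation by a diagonal unitary matrix turns $F^*F$ into the real matrix
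$$H_{pq}=\frac{\sin M(\theta_p-\theta_q)}{M\sin(\theta_p-\theta_q)},\qquad H_{pp}=1 .$$
It satisfies (3) with the increasing nodes $x_p=\tan\theta_p$ and the generators
$$f_p=\frac{\sin M\theta_p}{M\cos\theta_p},\qquad g_p=\frac{\cos M\theta_p}{\cos\theta_p}.$$
The spectrum of $H_T$ is that of $F_T^*F_T$, so it is invariant under cyclic shifts of $T$.

Let $J$ be either $H$ or $-H$, and put $\mu_N=\min_{|T|=N}\lambda_{\min}(J_T)$. We show by induction that $[N]$ is a minimizer. This is clear for $N=1$. If $\mu_N=\mu_{N-1}$, it follows from $[N]\supset[N-1]$.

If $\mu_N<\mu_{N-1}$, choose a minimizer $T$ whose longest cyclic run is as long as possible. Suppose $T$ has at least two cyclic runs, and let $T'$ be its cyclic shift by $-1$. The sets $T'\setminus T$ and $T\setminus T'$ alternate around the cycle, so they interlace. As in Step 3 above, Proposition 7 applies to $K=J-\mu_NI$.

Let $a$ be the left neighbour of a longest run, and let $b$ be the right end of another run. Then $T_{ab}$ is a minimizer with a longer run, a contradiction. So $T$ is a cyclic shift of $[N]$.

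The choices $J=\pm H$ give the two inequalities. The minimax statement follows as in Theorem 2, since the Vandermonde matrix $F_{[2k]}$ is injective when $2k\le M$. ∎

## 4. Proof of Theorem 3

Put $N=n+1$ and
$$s=\sin\frac{\pi y}2=\frac{2t}{1+t^2},\qquad\kappa=\cos\frac{\pi y}2=\frac{1-t^2}{1+t^2},\qquad\delta=1-t^4=\kappa(1+t^2)^2 .$$
By convexity of the tangent and concavity of the sine, $t\le y\le s$. Let
$$\Theta=t^{2n}(1+n\delta)^{1/2}.$$
Then $\Theta^2=(1-\delta)^n(1+n\delta)\le1$. We prove that $\Theta/4\le\varepsilon_N^2\le24\,\Theta$.

Let $\mathcal V$ be the span of $e^{i(j-n/2)\theta}$, $0\le j\le n$. Equivalently, $\mathcal V$ consists of the homogeneous polynomials of degree $n$ in $\cos\frac\theta2$ and $\sin\frac\theta2$. For $P\in\mathcal V$ put
$$\mathcal I=\int_{|\theta|\le\pi y}|P|^2d\theta,\qquad\mathcal O=\int_{\pi y<|\theta|<\pi}|P|^2d\theta .$$
By Theorem 1 and Parseval's identity,
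$$\Lambda:=y\,\varepsilon_N^2=\min_{0\ne P\in\mathcal V}\frac{\mathcal I}{\mathcal I+\mathcal O}.$$

### Lower bound

As in Widom [17] and in [6], we pass to a Hardy space. Let $\tau=s/\kappa=2t/(1-t^2)$, and substitute $\tan\frac\theta2=\tau\xi$. Then $P=\cos^n(\theta/2)\,p(\xi)$ for a polynomial $p$ of degree at most $n$. The arc $|\theta|\le\pi y$ becomes $|\xi|\le1$, and
$$|P|^2d\theta=2\tau\,|p(\xi)|^2(1+\tau^2\xi^2)^{-N}d\xi .$$
With $\xi=\frac12(w+w^{-1})$ we have
$$1+\tau^2\xi^2=\frac{(1+t^2w^2)(1+t^2w^{-2})}{(1-t^2)^2}.$$
The function
$$\Psi(w)=(1-t^2)^N\,\frac{w^n\,p\big(\frac12(w+w^{-1})\big)\sqrt{1-w^2}}{(1+t^2w^2)^N}$$
is analytic in the unit disc and continuous on its closure. Write $\|\Psi\|^2=\frac1{2\pi}\int_0^{2\pi}|\Psi(e^{i\vartheta})|^2d\vartheta$.

The map $w\mapsto\xi$ sends the unit circle twice onto $[-1,1]$. It sends $(-1,1)\setminus\{0\}$ bijectively onto $\mathbb R\setminus[-1,1]$, with $|d\xi|=\frac{1-w^2}{2w^2}\,dw$. Substitution gives
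$$\mathcal I=\pi\tau\|\Psi\|^2,\qquad\mathcal O=\tau\int_{-1}^1|\Psi(w)|^2\,b(w)^N\,dw,\qquad b(w)=\frac{1+t^2w^2}{t^2+w^2}.$$
Note that
$$b-1=\frac{(1-t^2)(1-w^2)}{t^2+w^2}\ge0\qquad(-1<w<1).$$

Write $b^N=1+(b^N-1)$. For the first term, use the Fejér–Riesz inequality $\int_{-1}^1|\Psi|^2dw\le\pi\|\Psi\|^2$, valid for all $\Psi\in H^2$ [9, Theorem 3.13]. For the second, use the Cauchy–Schwarz bound $|\Psi(w)|^2\le\|\Psi\|^2/(1-w^2)$. We obtain
$$\frac{\mathcal O}{\mathcal I}\le1+\frac{1-t^2}\pi\sum_{j=0}^n\int_{-1}^1\frac{b(w)^j}{t^2+w^2}\,dw .$$
Substitute $w=t\tan\psi$, so that $b=t^{-2}(1-\delta\sin^2\psi)$. Since $(1-x)^j\le(1+jx)^{-1}$ on $[0,1]$,
$$\frac1\pi\int_{-1}^1\frac{b^j\,dw}{t^2+w^2}\le\frac{t^{-2j-1}}\pi\int_{-\pi/2}^{\pi/2}\frac{d\psi}{1+j\delta\sin^2\psi}=\frac{t^{-2j-1}}{\sqrt{1+j\delta}} .$$
Put $\ell=n-j$, and use $1+n\delta\le(1+j\delta)(1+\ell\delta)$. Jensen's inequality for the probability weights $(1-t^2)t^{2\ell}$ then gives
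$$\frac1\Lambda\le2+\frac1{t\Theta}\sum_{\ell\ge0}(1-t^2)t^{2\ell}\sqrt{1+\ell\delta}\le2+\frac{\sqrt{1+t^2+t^4}}{t\Theta}\le2+\frac2{s\Theta}\le\frac4{y\Theta}.$$
Hence $\varepsilon_N^2\ge\Theta/4$.

### Upper bound

Let $\mathsf C_j$ be the Chebyshev polynomials of the first kind. Put $\zeta=s^{-1}\sin\frac\theta2$ and take
$$P(\theta)=\sum_{j=0}^nt^{2j}\,\mathsf C_{|n-2j|}(\zeta).$$
This is a polynomial in $\sin\frac\theta2$ of degree at most $n$ with the parity of $n$, so $P\in\mathcal V$.

On the arc, write $\zeta=\cos\vartheta$. Then
$$P=\operatorname{Re}\Big(e^{in\vartheta}\sum_{j=0}^n(t^2e^{-2i\vartheta})^j\Big),\qquad|1-t^2e^{-2i\vartheta}|=(1+t^2)\cos\tfrac\theta2 .$$
Summing the geometric series gives
$$\mathcal I\le\frac{(1+t^{2N})^2}{(1+t^2)^2}\int_{-\pi y}^{\pi y}\sec^2\tfrac\theta2\,d\theta=\frac{4s\,(1+t^{2N})^2}{\delta}.\tag{10}$$

For $\pi y<\theta<\pi$, write $\cos\frac\theta2=\kappa v$ with $0<v<1$, and $\zeta=\cosh u$ with $u>0$. Then $|d\theta|\ge2\kappa\,|dv|$ and
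$$e^u=\frac{\sqrt{1-\kappa^2v^2}+\kappa\sqrt{1-v^2}}s .$$
Using $x\le\sqrt x\le1$ on $[0,1]$ and $(1+\kappa)/s=1/t$, we get $(1-\kappa v^2)/t\le e^u\le1/t$. Therefore
$$P\ge\frac12e^{nu}\sum_{j=0}^n(t^2e^{-2u})^j\ge\frac{(1-\kappa v^2)^n}{2t^n}\cdot\frac{1-t^{4N}}\delta .$$
By Bernoulli's inequality,
$$\int_0^1(1-\kappa v^2)^{2n}dv\ge\int_0^1\big(1-(1+2n\kappa)v^2\big)_+dv=\frac{2}{3\sqrt{1+2n\kappa}}.$$
Since $|P|$ is even, it follows that
$$\mathcal O\ge\frac{2\kappa\,(1-t^{4N})^2}{3\,\delta^2\,t^{2n}\sqrt{1+2n\kappa}}.\tag{11}$$
Dividing (10) by (11) gives
$$\frac{\mathcal I}{\mathcal O}\le\frac{12\,t^{2n+1}\sqrt{(1+t^2)^2+2n\delta}}{(1-t^{2N})^2}\le\frac Z{(1-t^{2N})^2},\qquad Z=24\,t\,\Theta .$$
Because $Z\ge2t^{2N}$, we have $Z+(1-t^{2N})^2\ge1$. Hence
$$\Lambda\le\frac Z{Z+(1-t^{2N})^2}\le Z\le24\,y\,\Theta .$$
So $\varepsilon_N^2\le24\,\Theta$. The formula for $E(k,\sigma)$ follows from Theorem 2 with $n=2k-1$. ∎
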